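# A short proof of the approximation theorem for submodular maximization with viability constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Henzinger and Williamson proved that a monotone submodular function can be maximized within a factor $1-e^{-p/(p+d-1)}$ under a cardinality constraint and viability constraints of depth $d$, in polynomial time for fixed $p$ and $d$. We give a self-contained proof consisting of one averaging lemma and the textbook greedy recursion. It needs no guessed initial solution, gain-to-cost ratios or Steiner trees, and it gives a smaller running time. A short addendum removes $d$ from the exponent of the running time.

## 1. The problem and the results

Let $D=(X,E)$ be a directed acyclic graph with $n$ vertices and $m$ arcs. A set $S\subseteq X$ is *viable* if each of its members is a sink of $D$ or has an out-neighbour in $S$. A union of viable sets is viable.

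We are given an integer $1\le k\le n$ and a monotone submodular function $f:2^X\to\mathbb R_{\ge0}$. Each evaluation of $f$ counts as one step. The task is to maximize $f$ over viable sets of size at most $k$. Moulton, Semple and Steel [2] introduced the problem for the case in which $f$ is phylogenetic diversity.

As in [1], let $d$ be the minimum of $k$ and the largest number of vertices on a directed path of $D$. Fix an integer $p\ge1$ and put
$$q=p+d-1 .$$

### Previous results

The main theorem of Dvořák, Henzinger and Williamson [1, Theorem 3] gives

$$\text{ratio } 1-e^{-p/q}\quad\text{in time}\quad O\big(k(3^pn^{4p+3d-1}+n^{4p+3d-2}m)\big).$$

Taking $p=d$ yields their $(1-1/\sqrt e)$-approximation for constant depth. They also obtain half the ratio, $\frac12(1-e^{-p/q})$, in time $O(k(3^pn^{p+2}+n^{p+1}m))$ [1, Theorems 1 and 2].

To my knowledge, theirs is the only published proof of the main theorem. It follows the method for knapsack constraints of Khuller, Moss and Naor [3] (see also Sviridenko [4]). The optimum is cut into blocks, and three blocks are guessed. Further sets are added in order of gain per unit cost, with costs computed by a Steiner tree algorithm. The analysis finds the first step at which a better block does not fit, adds that block fictitiously, and charges its removal to the three guessed blocks.

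For knapsack constraints, finer analyses have since reduced the three guesses to two [5, 6]. For the related problem of rooted connected submodular maximization, Cervenjak et al. [7] obtain ratio $\Omega(\delta\varepsilon^3/h^{\varepsilon})$, where $h$ is the height of the optimal tree, while exceeding the budget by a factor $1+\delta$. This has a better dependence on large depth, but does not imply the theorem above.

### What is new

**Theorem 1.** *The greedy algorithm of Section 2 has approximation ratio $1-e^{-p/q}$ and runs in time $O(k\,n^{2p+2d-3}(n+m))$.*

This is the main theorem of [1] for all $p$, $d$ and $k$, with a time bound smaller by a factor of at least $n^{2p+d+1}$. The main contribution is the proof, which is all in Section 2.

The idea is that a good viable set exists for *every* size limit between $d$ and $k$. We can therefore divide the budget exactly among the rounds in advance. No set ever fails to fit, so the knapsack method is not needed.

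The same lemma gives a further improvement, proved in Section 3. Part (b) contains the two other algorithmic theorems of [1].

**Theorem 2.** *There are deterministic algorithms with*

* *(a) ratio $1-e^{-p/q}$ and running time $O(n^{2p}(n+m))$;*
* *(b) ratio $1-e^{-p/(2q)}\ge\frac12(1-e^{-p/q})$ and running time $O(k\,n^{p}(n+m))$.*

The hardness results of [1] are separate, and we do not revisit them.

### Credit for the ingredients

The observation that consecutive vertices in a depth-first order become viable after adding one path comes from [1, Lemma 1], where it is used to build one fixed partition of the optimum. We reprove it and average over all cyclic intervals instead, in the spirit of the shifting technique [10]. The marginal weights used below go back to Edmonds [9], and the greedy recursion is that of Nemhauser, Wolsey and Fisher [8]. Adding a subtree of large gain in each of a fixed number of rounds also appears in [7].

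## 2. Proof of Theorem 1

**Algorithm.** If $k<q$, try all sets of size at most $k$ and return the best viable one. Otherwise let $t=\lfloor k/q\rfloor$ and split the budget as $k=s_1+\dots+s_t$, where
$$s_1=q+(k\bmod q),\qquad s_2=\dots=s_t=q .$$

> Start with $G_0=\emptyset$. For $j=1,\dots,t$, find by exhaustive search a viable set $A$ with $|A|\le s_j$ that maximizes $f(G_{j-1}\cup A)$, and put $G_j=G_{j-1}\cup A$. Return $G_t$.

The output is viable and has size at most $k$. There are at most $k$ searches. Each examines $O(n^{2q-1})$ sets and spends $O(n+m)$ time on each. Since $2q-1=2p+2d-3$, the time bound follows.

Let $O$ be an optimal solution. We may assume that $|O|=k$, because $f$ is monotone and a viable set $S\ne X$ remains viable when we add a sink of $D-S$.

**Lemma.** *For every $G\subseteq X$ and every integer $1\le\ell\le k$, there are sets $W,P\subseteq O$ such that $|W|=\ell$, $|P|\le d-1$, the union $W\cup P$ is viable, and*
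$$f(G\cup W)-f(G)\ \ge\ \frac{\ell}{k}\,\big(f(O)-f(G)\big).$$
*Moreover, $P$ is empty or is the vertex set of a path ending in a sink.*

*Proof.* For each non-sink in $O$, choose an out-neighbour in $O$ as its parent. Since $D$ is acyclic, this makes $O$ a forest whose roots are sinks. List its vertices in depth-first preorder as $v_1,\dots,v_k$, and read indices modulo $k$. Put
$$W_i=\{v_i,\dots,v_{i+\ell-1}\},\qquad P_i=\{\text{proper ancestors of }v_i\}.$$
The set $\{v_i\}\cup P_i$ forms a path inside $O$ ending in a sink, so $|P_i|\le d-1$.

In preorder, $v_{i+1}$ is a root, a child of $v_i$, or a child of an ancestor of $v_i$. This also holds for $i=k$, since $v_1$ is a root. Hence $P_{i+1}\subseteq P_i\cup\{v_i\}$ for all $i$. Applying this along the interval shows that $W_i\cup P_i$ contains all ancestors of its members, so it is viable.

Now give $v_j$ the weight
$$w(v_j)=f(G\cup\{v_1,\dots,v_j\})-f(G\cup\{v_1,\dots,v_{j-1}\})\qquad(1\le j\le k).$$
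The total weight is $w(O)=f(G\cup O)-f(G)\ge f(O)-f(G)$. Every vertex of $O$ lies in exactly $\ell$ of the $k$ intervals, so some $i$ has $w(W_i)\ge\frac{\ell}{k}w(O)$.

Add the members of this $W_i$ to $G$ in the order in which they occur in the list $v_1,\dots,v_k$. By submodularity, each one increases $f$ by at least its weight. Thus $f(G\cup W_i)-f(G)\ge w(W_i)$, and we take $W=W_i$ and $P=P_i$. ∎

*Proof of the ratio.* If $k<q$, the algorithm is exact. Otherwise, apply the lemma to $G_{j-1}$ with $\ell_j=s_j-d+1$, which lies between $1$ and $k$. The set $W\cup P$ is a candidate in round $j$ and $f$ is monotone, so
$$f(O)-f(G_j)\ \le\ \Big(1-\frac{\ell_j}{k}\Big)\big(f(O)-f(G_{j-1})\big). \tag{1}$$
Iterating, and using $f(\emptyset)\ge0$ and $1-x\le e^{-x}$, we get
$$f(G_t)\ \ge\ \big(1-e^{-(\ell_1+\dots+\ell_t)/k}\big)f(O). \tag{2}$$
Finally,
$$\ell_1+\dots+\ell_t\ =\ k-t(d-1)\ \ge\ k-\frac kq(d-1)\ =\ \frac{kp}{q}.$$
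This proves Theorem 1. ∎

## 3. Addendum: proof of Theorem 2

To speed up a round, we enumerate only the set $W$ of the lemma and find $P$ by a shortest-path computation.

A *completion* of $W\subseteq X$ is a viable set $W\cup P$ in which $P$ is empty or is the vertex set of a path ending in a sink.

**Claim.** *In time $O(2^{|W|}(n+m))$ we can find a smallest completion of $W$, or determine that none exists.*

*Proof.* Let $H$ be the set of non-sinks in $W$ that have no out-neighbour in $W$. If $H=\emptyset$, return $W$. Otherwise, note that a path $P$ ending in a sink is itself viable. So $W\cup P$ is viable exactly when every member of $H$ has an out-neighbour in $P$.

For $v\in X$, let $H_v$ be the set of members of $H$ that have an arc to $v$. Form an acyclic graph with nodes $(v,U)$, where $v\in X$ and $U\subseteq H$ is stored as a bit mask. For each $(u,v)\in E$ and each $U$, include the arc
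$$(u,U)\to(v,U\cup H_v).$$
Give the node $(v,U)$ cost $0$ if $v\in W$ and cost $1$ otherwise.

The paths $P$ that complete $W$ correspond to the paths from a node $(u,H_u)$ to a node $(z,H)$ with $z$ a sink of $D$. The cost of the corresponding path is $|P\setminus W|$. A cheapest path in an acyclic graph can be found in linear time. ∎

For $1\le\ell\le k$, an *$\ell$-round* does the following to the current set $G$.

> Compute a smallest completion of each $\ell$-element set that has one. Among the computed completions $A$ with $|A|\le\min(k,\ell+d-1)$, choose one maximizing $f(G\cup A)$ and add it to $G$.

Since $\binom n\ell2^\ell\le 2n^\ell$, this takes time $O(n^\ell(n+m))$.

The set $W$ from the lemma has a completion inside $O$ of size at most $\ell+d-1$, so its computed completion is a candidate. By monotonicity, an $\ell_j$-round therefore satisfies (1). Hence any sequence of rounds with parameters $\ell_1,\dots,\ell_t$, started from $\emptyset$, produces a viable set satisfying (2). It remains to choose the parameters.

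If $k<q$, perform a single round with $\ell=\min(p,k)$. The result has size at most $k$. By (1), its ratio is at least $\ell/k\ge p/q\ge1-e^{-p/q}$. This proves both parts in this case.

Otherwise write $k=tq+r$ with $t\ge1$ and $0\le r<q$.

**(a)** Take $\ell_1=p+\min(p,r)$ and $\ell_2=\dots=\ell_t=p$. The output has size at most $tq+\min(p,r)\le k$. Since $p,r\le q$,
$$\ell_1+\dots+\ell_t=tp+\min(p,r)\ \ge\ tp+\frac{pr}{q}=\frac{kp}{q}.$$
So (2) gives the ratio $1-e^{-p/q}$. As $t\le n$, the running time is
$$O\big((n^{2p}+tn^p)(n+m)\big)=O\big(n^{2p}(n+m)\big).$$

**(b)** Take $\ell_1=\dots=\ell_t=p$. The output has size at most $tq\le k$, and the running time is $O(kn^p(n+m))$. Since $k<2tq$, we have $tp/k>p/(2q)$, so (2) gives the ratio $1-e^{-p/(2q)}$. This is at least $\frac12(1-e^{-p/q})$, by the inequality $1-x\ge\frac12(1-x^2)$ with $x=e^{-p/(2q)}$. ∎
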